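\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\cC}{\mathcal{C}}

\title{\bf Asynchronous Rendezvous at Cost Linear in the Label Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two agents with distinct labels must find each other in an anonymous graph of unknown size $n$, while an adversary controls their speeds. Dieudonn\'e, Pelc and Villain gave a deterministic algorithm whose number of edge traversals is polynomial in $n$ and in the length $\ell$ of the shorter label. Their polynomial has degree at least $33$ in each variable, whichever exploration procedure is used.
We give a deterministic algorithm of cost $O(n^{10}\log^9 n+\ell\, n^5\log^5 n)$ in the same model. A variant with polynomial-time local computations has cost $n^{O(1)}\ell$. The linear dependence on $\ell$ is optimal: we prove that every algorithm has cost $\Omega(n^2\ell)$.

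As an application, a team of asynchronous agents can count its members, elect a leader, rename and gossip at cost linear in the length of the shortest label.

\medskip\noindent
{\bf keywords:} asynchronous mobile agents, rendezvous, anonymous graph, deterministic algorithm, lower bound
\end{abstract}

\section{Introduction}

\noindent{\bf The background.}
In the rendezvous problem, two mobile agents placed at different nodes of a network must come to the same point. If the nodes have no names, the network may look the same from both places, and then only the labels of the agents can break the symmetry. Agents that move in synchronous rounds can use their labels one bit at a time, exploring on a $1$ and waiting on a $0$. Asynchronous agents cannot do this. Waiting has no effect, and one agent may be far ahead of the other in reading its label. All coordination has to come from the shapes of the two routes. We ask how many moves this coordination requires.

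\medskip\noindent{\bf Our results.}
Let $n$ be the number of nodes and $\ell$ the number of bits of the shorter label. Our main result is a deterministic asynchronous rendezvous algorithm for arbitrary unknown graphs, of cost
\[
O(n^{10}\log^9 n+\ell\,n^5\log^5 n).
\]
It uses tables that the agents find by exhaustive search, as the model allows. With explicit tables, the same algorithm has cost $n^{O(1)}\ell$ and its local computations take polynomial time. We also prove a lower bound of $\Omega(n^2\ell)$. Thus the dependence on $\ell$ is optimal, while a polynomial gap in $n$ remains.

To our knowledge, the best earlier upper bound is that of Dieudonn\'e, Pelc and Villain \cite[Theorem 3.1]{DPV}. If graphs of size at most $N$ are explored in $\Theta(N^p)$ moves, the estimates in their proof add up to order $(n+\ell)^{7p+5}$. Since $p\ge4$ for every exploration procedure \cite{BRT,Pat}, this is at least $(n+\ell)^{33}$. A faster exploration therefore cannot give our bound, and we use a different method of synchronization.

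\medskip\noindent{\bf The model.}
We work in the model of \cite{DPV}, which originates in \cite{DGKKPV}. The graph is finite, simple, undirected and connected, and its {\em size} is the number $n\ge2$ of its nodes. Nodes have no names. At a node $x$, the incident edges carry port numbers $0,\dots,\deg(x)-1$. Edges are viewed as line segments with disjoint interiors, and agents as points.

The two agents start at distinct nodes and run the same deterministic algorithm. The only input of an agent is its label, a positive integer, and the two labels differ. An agent sees the degree of its current node and the port through which it arrived. It cannot leave marks. Its memory and local computation are not restricted.

The algorithm determines the {\em route} of each agent, that is, its sequence of edge traversals. For each agent the adversary picks times $0=t_0<t_1<\cdots$, without a finite limit, and a continuous motion that takes the agent from the beginning to the end of its $i$th edge during $[t_{i-1},t_i]$. This motion stays in the edge, but it may pause or reverse. In particular, an agent may be held at its starting node for any time. The agents {\em meet} when they occupy the same point, which may lie inside an edge. The {\em cost} is the number of edge traversals made by the two agents together before they meet.

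\medskip\noindent{\bf Related work.}
Deterministic rendezvous is surveyed in \cite{Pe}. For synchronous agents, polynomial time was achieved in \cite{DFKP} and later reduced to $\widetilde O(n^5\ell)$ in \cite{TZ}. Recently Pattanayak \cite{Pat} obtained $O(n^4\log n+n^2\ell)$, also using exhaustive search, together with lower bounds $\Omega(n^4)$ and $\Omega(n^2\ell/\log n)$. The bound $\Omega(n^4)$ is shown there to hold for asynchronous cost as well.

For asynchronous agents, De Marco et al.\ \cite{DGKKPV} treated lines, rings, and graphs with a known bound on the size. Czyzowicz, Labourel and Pelc \cite{CLP} proved that rendezvous is feasible with no knowledge of the graph. In general graphs the algorithms of both papers have at least exponential cost, and \cite{DPV} gave the first polynomial one.

We borrow two observations from \cite{DPV}. An agent that traverses all edges forces the other agent to advance by an edge. An agent that goes back and forth along a trajectory can be caught by replaying that trajectory from every node. We also use the label encoding of \cite{DPV}. Our tables come from Metropolis walks \cite{NOSY,Kos}, derandomized by the counting argument of \cite{AKLLR}, and we spread a label over many trials with a Reed--Solomon code \cite{RS}. The graphs in our lower bound are two-sheet covers of a clique, as in \cite{Pat}; see also \cite{BRT}. The new ingredients are the duels, gates and counters of Section~\ref{sec:alg}.

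\section{Preliminaries}

Logarithms are to base $2$. A {\em trajectory} is a sequence of nodes in which consecutive nodes are adjacent. Its length $|F|$ is its number of edge traversals. We write $\overline F$ for the reverse of $F$, $FF'$ for concatenation, $F^t$ for repetition, and
\[
F^\circ=F\,\overline F
\]
for the round trip along $F$. A {\em part} of a trajectory is a contiguous subsequence. Following \cite{DPV}, a trajectory is {\em integral} if it traverses every edge of the graph. When we count integral parts, they are required to share no traversal.

A {\em procedure} $F$ is a deterministic rule by which an agent, started at any node $v$ of any graph, follows a finite trajectory $F(v)$. We let $|F|$ be the largest length of such a trajectory. The procedure is {\em closed} if $F(v)$ always ends at $v$. An agent can retrace its moves, so the operations above apply to procedures too.

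This section constructs the tables used by our algorithm. Their entries are short procedures, each of which is allowed to fail in some graphs.

\begin{definition}
A {\em probe} $c$ consists of procedures $R_c,W_{c,1},\dots,W_{c,q}$. It is {\em good} for a graph $G$ if, for all nodes $u,v$ of $G$, the trajectory $R_c(u)$ is integral and some trajectory $W_{c,j}(u)$ ends at $v$.
\end{definition}

\begin{definition}
A {\em catalogue} with parameters $(m_k,q_k)_{k\ge1}$ is a computable sequence of lists $\cC_1,\cC_2,\dots$ with the following properties.
\begin{enumerate}
\item Each $m_k$ is a power of two and $m_1\ge16$. For some constant $\gamma$ we have $4m_k\le m_{k+1}\le\gamma m_k$ and $1\le q_k\le q_{k+1}\le\gamma q_k$.
\item The list $\cC_k$ has $m_k$ entries $c(k,0),\dots,c(k,m_k-1)$, called the probes of {\em level} $k$. Each is a probe with $q=q_k$ whose procedures have length at most $m_k$.
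\item For every graph of size at most $2^k$, all but at most $m_k/16$ entries of $\cC_k$ are good.
\end{enumerate}
\end{definition}

The {\em lazy Metropolis walk} moves from $x$ to a neighbor $y$ with probability
\[
P(x,y)=\frac{1}{2\max(\deg x,\deg y)},
\]
and otherwise stays at $x$. The following estimates are standard (cf.\ \cite{NOSY,Kos}). We prove them in the form we need.

\begin{lemma}\label{metro}
In a graph of size $n$, the lazy Metropolis walk traverses any given edge within expected time $14n^2$, from any start. Moreover, $|P^t(x,y)-1/n|\le e^{-t/(12n^2)}$ for all $x,y,t$.
\end{lemma}

\begin{proof}
The matrix $P$ is symmetric and its diagonal entries are at least $1/2$. Hence the uniform distribution is stationary and all eigenvalues lie in $[0,1]$. A node has at most three neighbors on a shortest path, so the degrees along such a path sum to at most $3n$. Summing over the edges of the path gives
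\begin{equation}\label{res}
\sum 1/P(x,y)\le 12n .
\end{equation}
The commute time between two nodes equals $n$ times their effective resistance for the conductances $P(x,y)$ \cite[Chapter 10]{LP}. By (\ref{res}), all expected hitting times are at most $12n^2$.

Fix an edge $\{x,y\}$. Once the walk is at $x$, its successive excursions from $x$ (a stay counts as one) are independent and have mean length $n$. Each begins with the move to $y$ with probability at least $1/(2n)$. By Wald's identity, this move occurs within expected time $2n^2$. This proves the first claim.

Let $f$ be a unit vector whose entries sum to zero. There are nodes $u,v$ with $f(u)^2\ge1/n$ and $f(u)f(v)\le0$. The Cauchy--Schwarz inequality along a shortest path from $u$ to $v$ gives
\[
\frac1n\le (f(u)-f(v))^2\le 12n\sum_{\text{edges }\{x,y\}}P(x,y)(f(x)-f(y))^2=12n\,\langle f,(I-P)f\rangle .
\]
So the second eigenvalue is at most $1-1/(12n^2)$, which proves the second claim.
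\end{proof}

\begin{theorem}\label{cat}
(a) There is a catalogue with $m_k=O(k4^k)$ and $q_k=O(k2^k)$.

(b) There is a catalogue with $m_k=q_k=2^{O(k)}$ whose level $k$ can be constructed, and its procedures executed, in time $2^{O(k)}$.
\end{theorem}

\begin{proof}
(a) Put $N=2^k$, $\tau=28N^2(3k+33)$ and $q_k=2N(2k+33)$. Let $m_k$ be the least power of two that is at least $2^{11}kN^2$. Then $2\tau\le m_k$, and Property 1 holds with $\gamma=8$.

A sequence of $\tau$ pairs $(\alpha,\alpha')$ of integers from $\{0,\dots,2\cdot N!-1\}$ defines a procedure as follows. For each pair, the agent leaves its current node $x$ by port $\alpha\bmod\deg x$ and reaches a node $y$. It goes back to $x$ unless $\alpha'\bmod(2\max(\deg x,\deg y))<\deg x$. In every graph this takes at most $2\tau$ traversals. If the sequence is uniformly random and the graph has size at most $N$, the procedure simulates $\tau$ steps of the lazy Metropolis walk.

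Fix such a graph, and form a probe from independent random sequences. By Lemma~\ref{metro} and Markov's inequality, each block of $28N^2$ steps misses a given edge with probability at most $1/2$, whatever happened earlier. So $R_c$ fails to be integral from some node with probability at most $N^32^{-3k-33}=2^{-33}$. By the same lemma, $W_{c,j}(u)$ ends at $v$ with probability at least $1/(2N)$. So some pair $u,v$ is missed by all $W_{c,j}$ with probability at most $N^2e^{-2k-33}\le2^{-33}$. The probe is therefore good with probability at least $1-2^{-32}$.

Among $m_k$ independent probes, more than $m_k/16$ fail with probability at most $2^{m_k}2^{-32m_k/16}=2^{-m_k}$. A graph with ports is determined by listing the neighbor behind each port. Hence there are at most $(N+1)^{N^2}\le2^{2kN^2}<2^{m_k}$ graphs to consider, and some list satisfies Property 3. Let $\cC_k$ be the lexicographically first such list. It is found by a finite search.

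(b) We use Reingold's theorem \cite{Re} in the form given in \cite[Section 2]{DPV}: there is a polynomial $U$ such that, for every $N$, a procedure computable in time polynomial in $N$ traverses all edges of every graph of size at most $N$, from every start, within $U(N)$ moves. In any graph we stop it after $U(N)$ moves. Choose an integer $\delta\ge4$ with $U(2^k)<2^{\delta k}$ for all $k\ge1$, and put $m_k=q_k=2^{\delta k}$. All entries of $\cC_k$ are the same probe $c$. Here $R_c$ is the above procedure for $N=2^k$, and $W_{c,j}$ is $R_c$ stopped after at most $j-1$ moves. This probe is good for every graph of size at most $2^k$.
\end{proof}

\section{The rendezvous algorithm}\label{sec:alg}

The agents compare their labels in {\em duels}. A duel is determined by a probe and a binary word. If the agents enter their duels together, with the same good probe and different words, then they meet. However long its word is, a duel only moves back and forth along one short trajectory. Consequently the cost of driving an agent out of a duel does not depend on the word. This is what makes our bound linear in $\ell$.

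The agents know neither $n$ nor which probes are good, so they try all probes in turn. The difficulty is to make them try the same probe at the same time. For this we divide the routes by {\em gates}, and show that the gates of the two agents must be passed in pairs. One agent may still be many gates ahead of the other. We make no attempt to remove this lag. Instead, each agent regularly spells out its position in the algorithm by means of {\em counters}, and unequal counters between paired gates force a meeting. Thus a lag causes a meeting, and in the absence of a lag a duel does.

\subsection{Formulation of the algorithm}

Fix a catalogue. All procedures defined below are closed. Products denote concatenation in the natural order.

\begin{definition}
For a probe $c$ of level $k$ and a closed procedure $F$, let
\[
S_c[F]=\prod_{j=1}^{q_k}W_{c,j}\,F\,\overline{W_{c,j}} .
\]
\end{definition}

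In the $j$th factor the agent runs $W_{c,j}$, runs $F$ from the node reached, and retraces $W_{c,j}$. If $c$ is good, then for all nodes $u,v$,
\begin{equation}\label{hunt}
F(v)\text{ is a part of }S_c[F](u).
\end{equation}

\begin{definition}
For a probe $c$ of level $k$, let
\[
X_c=R_c^\circ,\qquad Y_c=(S_c[X_c])^\circ,\qquad A_c=X_c^{8q_km_k},\qquad B_{c,0}=Y_c,\qquad B_{c,1}=Y_c^{2m_k+2}.
\]
\end{definition}

These procedures satisfy
\begin{equation}\label{len1}
|X_c|\le2m_k,\qquad |Y_c|\le8q_km_k,\qquad |A_c|+|B_{c,i}|\le48q_km_k^2 .
\end{equation}

The algorithm runs in {\em stages} $s=1,2,\dots$. Put
\[
\kappa_s=\log m_s,\qquad \Lambda_s=70\kappa_sq_s^2m_s^2,\qquad \Gamma_s=\kappa_s^2m_s^2\Lambda_s .
\]
Note that $\kappa_s\ge2s+2$. When $s$ is fixed, we abbreviate $m_s,q_s,\kappa_s,\Lambda_s$ to $m,q,\kappa,\Lambda$.

\begin{definition}
For a probe $d$ of level at most $s$ and a binary word $w=w_1\dots w_h$, the {\em duel} $D_s(d,w)$ is
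\[
X_d^{\Lambda_s}\;B_{d,w_1}A_d\;B_{d,w_2}A_d\cdots B_{d,w_h}A_d .
\]
\end{definition}

\begin{definition}
For a stage $s$, let
\[
Z_s=\prod_{k\le s}\ \prod_{d\in\cC_k}X_d,\qquad
Q_s=Z_s\prod_{k\le s}\ \prod_{d\in\cC_k}X_dY_d,\qquad
T_s=(Z_s^\circ)^{\Lambda/m}.
\]
For a probe $c$ of level $s$, let
\[
H_c=S_c[Z_s],\qquad K_c=\bigl(S_c[Q_s]\,H_c^{3q}\bigr)^{2\kappa+2}.
\]
We call $K_c$ a {\em gate}, and $T_s(H_cT_s)^p$ a {\em counter} of {\em value} $p$.
\end{definition}

Since $\sum_{k\le s}m_k^2\le\frac{16}{15}m^2$, we have $|Z_s|\le3m^2$ and $|Q_s|\le15qm^2$. Hence $|H_c|\le4qm^2$ and $|S_c[Q_s]|\le16q^2m^2$. As $\kappa\ge4$, it follows that
\begin{equation}\label{len2}
|H_c|\le|K_c|\le28(2\kappa+2)q^2m^2\le\Lambda,\qquad |T_s|\le6m\Lambda .
\end{equation}

It remains to choose the words of the duels. As in \cite{DPV}, the agent doubles each bit of its label and appends $01$. It then appends infinitely many zeros. We call the result its {\em extended label}. The extended labels of the two agents differ within their first $2\ell+2$ bits. For $k\le s$ let
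\[
\beta_{s,k}=\left\lceil\frac{\kappa m\Lambda}{k^2q_km_k^2}\right\rceil .
\]
Identify the field with $m=2^\kappa$ elements, in a fixed way, with the words of $\kappa$ bits and with $\{0,\dots,m-1\}$. The agent reads the first $\kappa\beta_{s,k}m/4$ bits of its extended label as the coefficients of $\beta_{s,k}$ polynomials of degree less than $m/4$ over this field. The word $w(s,k,r)$, of length $\kappa\beta_{s,k}$, lists the values of these polynomials at $r$.

\begin{center}
\fbox{\begin{minipage}{13.5cm}
{\bf Algorithm RV-linear} (interrupted when the agents meet)

\medskip
{\bf for} $s=1,2,\dots$ {\bf do} \hfill (stage $s$)\\
\hspace*{0.6cm}{\bf for} $r=0$ {\bf to} $m_s-1$ {\bf do} \hfill (round $r$)\\
\hspace*{1.2cm}$c:=c(s,r)$; let $r_1\dots r_{\kappa_s}$ be the binary digits of $r$\\
\hspace*{1.2cm}{\bf for} $t=1$ {\bf to} $\kappa_s$ {\bf do}\\
\hspace*{1.8cm}follow $K_c$, then $T_s(H_cT_s)^{2t+r_t}$ \hfill (counter segment)\\
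\hspace*{1.2cm}{\bf for} $k=1$ {\bf to} $s$ {\bf do}\\
\hspace*{1.8cm}$d:=c(k,\,r\bmod m_k)$\\
\hspace*{1.8cm}follow $K_c$, then $D_s(d,w(s,k,r))\,T_s$ \hfill (duel segment)
\end{minipage}}
\end{center}

Each {\em segment} consists of a gate followed by a {\em body}. A round of stage $s$ has $\kappa_s+s$ segments. The value $2t+r_t$ of a counter determines both its position $t$ in the round and the digit $r_t$. The label affects only the words $w(s,k,r)$.

\subsection{Proof of correctness and cost analysis}

Fix a graph $G$ of size $n$; ``good'' will mean good for $G$. If $F$ is a part of the route of an agent, let $[F^-,F^+]$ be the time interval in which the agent follows it. Parts of the two routes {\em overlap} if their time intervals intersect.

\begin{definition}
A trajectory $F$ of positive length {\em expels} a trajectory $E$ if the following holds whenever $F$ is a part of the route of one agent and $E$ is a part of the route of the other: if $E^-\le F^-$ and the agents do not meet during $[F^-,F^+]$, then $E^+<F^+$. A procedure $F$ expels a procedure $E$ if $F(u)$ expels $E(v)$ for all nodes $u,v$.
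\end{definition}

We say that $E$ {\em lies on} $F=(x_0,\dots,x_p)$ if $E=(x_{i_0},\dots,x_{i_h})$ for some indices with $|i_{j+1}-i_j|=1$ for all $j$. The next lemma puts the two observations of \cite{DPV} in a convenient form. We often use its first two items without mention.

\begin{lemma}\label{basic}
Let $F,F_1,\dots,F_h$ be trajectories of positive length.
\begin{enumerate}
\item[(a)] If a part of $F$ expels $E$, then $F$ expels $E$.
\item[(b)] If $F_i$ expels $E_i$ for each $i$, then $F_1\cdots F_h$ expels $E_1\cdots E_h$.
\item[(c)] If $E$ lies on $F$, then $F$ expels $E$.
\item[(d)] If $F$ has at least $|E|$ integral parts, then $F$ expels $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is immediate. For (b), observe that $E_i^-\le F_i^-$ gives $E_{i+1}^-=E_i^+<F_i^+=F_{i+1}^-$, and use induction.

For (c), suppose that $E^-\le F^-$ and $F^+\le E^+$. Let $\varphi$ be the piecewise linear map from $[0,p]$ to the graph with $\varphi(i)=x_i$. During $[F^-,F^+]$ the agents are at points $\varphi(f(t))$ and $\varphi(g(t))$, where $f$ and $g$ are continuous with values in $[0,p]$, $f(F^-)=0$ and $f(F^+)=p$. So $f(t)=g(t)$ for some $t$, and the agents meet.

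By (a) and (c), an integral trajectory expels any single edge traversal. Now (b) gives (d), the case $|E|=0$ being trivial.
\end{proof}

We first analyze duels.

\begin{lemma}\label{small}
Let $d$ be a good probe, and let $t,t'\ge1$. Then
(a) $Y_d$ expels $X_d^t$;
(b) $A_d$ expels $Y_d^t$;
(c) $B_{d,1}$ expels $X_d^t\,Y_d\,X_d^{t'}$.
\end{lemma}

\begin{proof}
Let $k$ be the level of $d$.

(a) The trajectory $X_d^t(v)$ lies on $R_d(v)$, which is a part of $Y_d(u)$ by (\ref{hunt}).

(b) Suppose that one agent follows all of $A=A_d$ while the other follows $Y_d^t$, and that they do not meet. Split $A$ into halves $A_1A_2$. Each half has $8q_km_k$ integral parts, so it expels $Y_d$ by (\ref{len1}). Let $E_1$ be a copy of $Y_d$ that the second agent follows at time $A^-$. Then $E_1^+<A_1^+$, so $E_1$ is not the last copy. The next copy $E_2$ satisfies $A^-\le E_2^-<A_2^-$, and hence $E_2^+<A^+$. Thus all of $E_2$ is followed during $A$, contrary to (a).

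(c) Write $B_{d,1}=Y_d\,Y_d^{2m_k}\,Y_d$. The outer factors expel the powers of $X_d$ by (a). Since $Y_d$ has $4q_k$ integral parts, the middle factor has $8q_km_k$ of them, so it expels $Y_d$.
\end{proof}

\begin{lemma}\label{duel}
Suppose that two gates of stage $s$, one of each agent, overlap. Suppose that they are followed by duels $D_s(d,w)$ and $D_s(d,w')$, where $d$ is good and $w\ne w'$ have equal length. Then the agents meet by the time both duels are over.
\end{lemma}

\begin{proof}
Assume that they do not. Write the gate and the duel of one agent as $F_0F_1\cdots F_{2h+1}$, where $F_0$ is the gate, $F_1=X_d^{\Lambda}$, $F_{2i}=B_{d,w_i}$ and $F_{2i+1}=A_d$ for $1\le i\le h$. Define $E_0,\dots,E_{2h+1}$ in the same way for the other agent.

For every $j\ge1$, the part $F_j$ expels $E_{j-1}$. For $j=1$ this follows from (\ref{len2}) and Lemma~\ref{basic}(d), and for $j>1$ from Lemma~\ref{small}(a,b). Since the gates overlap, $E_0^-\le F_0^+=F_1^-$. By Lemma~\ref{basic}(b) and symmetry,
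\begin{equation}\label{step}
E_{j-1}^+<F_j^+\quad\text{and}\quad F_{j-1}^+<E_j^+\qquad(1\le j\le2h+1).
\end{equation}
We may assume that $w_i=1$ and $w'_i=0$ for some $i$. By (\ref{step}), $E_{2i-1}^-=E_{2i-2}^+<F_{2i-1}^+=F_{2i}^-$. By Lemma~\ref{small}(c), $F_{2i}$ expels $E_{2i-1}E_{2i}E_{2i+1}$. Hence $E_{2i+1}^+<F_{2i}^+$, which contradicts (\ref{step}).
\end{proof}

We turn to gates and counters. In the next lemma the expelled procedures may use probes that are not good.

\begin{lemma}\label{large}
Let $2^s\ge n$ and $s'\le s$. Let $c$ be a good probe of level $s$, and $c'$ any probe of level $s'$. Then
(a) $T_s$ expels $K_{c'}$ and $H_{c'}$;
(b) $H_c$ expels $T_{s'}$;
(c) $K_c$ expels every body of stage $s'$.
\end{lemma}

\begin{proof}
At least $15m/16$ probes of level $s$ are good, and each contributes two integral parts to $Z_s$. So $Z_s$ has at least $m$ integral parts, and $T_s$ has at least $\Lambda_s\ge\Lambda_{s'}$ of them. Item (a) follows from (\ref{len2}).

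For every node $v$, the trajectory $Z_{s'}(v)$ is a prefix of $Z_s(v)$. Hence $Z_{s'}(v)$ and $T_{s'}(v)$ lie on $Z_s(v)$. By (\ref{hunt}), $H_c$ expels both $Z_{s'}$ and $T_{s'}$. This proves (b).

The procedure $H_{c'}$ is a concatenation of at most $3q$ parts, each of which is a copy of $Z_{s'}$ or has length at most $m$. Each of them is expelled by $H_c$, so $H_c^{3q}$ expels $H_{c'}$.

A duel $D_{s'}(d,w)$ started at $v$ consists of round trips along $R_d(v)$ and along $S_d[X_d](v)$. It therefore lies on $\overline{R_d(v)}\,S_d[X_d](v)$. This is a part of $X_d(v)Y_d(v)$, and hence of $Q_s(v)$. The trajectory $T_{s'}(v)$ also lies on $Q_s(v)$. By (\ref{hunt}), $S_c[Q_s]$ expels $T_{s'}$ and every duel of stage $s'$.

A body of stage $s'$ is either a duel followed by $T_{s'}$, or at most $2\kappa+2$ copies of $T_{s'}$ separated by copies of some $H_{c'}$. In both cases (c) follows from Lemma~\ref{basic}(a,b).
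\end{proof}

From now on let $k=\lceil\log n\rceil$, and let $s\ge k$ be the least integer with
\begin{equation}\label{choice}
\Gamma_s\ge8(\ell+1)\,k^2q_km_k^2 .
\end{equation}
Let $a$ be an agent that completes stage $s$ first, say at time $t^*$, and let $b$ be the other agent. {\em In the next three lemmas we assume that the agents have not met by time $t^*$.}

Number the segments consecutively from the start of the algorithm. The stage, the round and the position of segment $i$ are the same for both agents. Call a round {\em good} if it is a round $r$ of stage $s$ and $c(s,r)$ is good. Call a segment good if its round is good. Write $i\sim j$ if gate $i$ of agent $a$ overlaps gate $j$ of agent $b$.

\begin{lemma}\label{match}
For every good segment $i$ there is a segment $j(i)$ of stage at most $s$ with $i\sim j(i)$. For any such choice, $j(i)$ is strictly increasing in $i$.
\end{lemma}

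\begin{proof}
Up to time $t^*$, agent $b$ is in its first $s$ stages. If gate $i$ of $a$ overlapped none of the gates of $b$ in these stages, it would be followed entirely during one body of $b$. This contradicts Lemma~\ref{large}(c).

Let $i<i'$ be good. The gates of each agent occupy disjoint time intervals in increasing order, so $j(i)\le j(i')$. In the case of equality, $a$ follows the whole body of segment $i$ during one gate of $b$. This body contains $T_s$, which contradicts Lemma~\ref{large}(a).
\end{proof}

\begin{lemma}\label{next}
Suppose that $i\sim j$ and that the segments $i,i+1,j,j+1$ are good. Then $i+1\sim j+1$. If moreover $i$ and $j$ are counter segments, then their values are equal.
\end{lemma}

\begin{proof}
Let $F_0F_1F_2$ and $E_0E_1E_2$ denote, for the two agents in either order, the given gate, its body and the next gate. Since $F_0$ and $E_0$ overlap, $E_0^-\le F_1^-$.

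Suppose that $F_2$ and $E_2$ do not overlap, say $F_2^+<E_2^-$. One of these gates belongs to $a$, so $F_2^+\le t^*$. The body $F_1$ contains $T_s$ and thus expels $E_0$. This gives $E_1^-<F_2^-$. As $F_2$ expels $E_1$, we get $E_2^-=E_1^+<F_2^+$, a contradiction. Hence $i+1\sim j+1$, and in particular both bodies end by time $t^*$.

Now let $F_1$ and $E_1$ be counters of values $p>p'$, with probes $c$ and $c'$. Then $F_1$ begins with $T_s(H_cT_s)^{p'+1}$. By Lemma~\ref{large}(a,b), the $2p'+3$ factors of this product expel, in order, the $2p'+3$ factors of $E_0\,T_s(H_{c'}T_s)^{p'}E_2$. Hence $E_2^+<F_1^+=F_2^-$, although $E_2$ and $F_2$ overlap. This is a contradiction.
\end{proof}

\begin{lemma}\label{common}
There is a round $r$ of stage $s$ with the following properties.
\begin{enumerate}
\item The probe $c(k,r\bmod m_k)$ is good.
\item The words $w(s,k,r)$ of the two agents differ.
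\item We have $i\sim i$ for every segment $i$ of round $r$, and also for the segment that follows this round, which belongs to stage $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a round {\em safe} if both it and the next round are good. The stages before $s$ have at most $m/3$ rounds in total. In stage $s$, at most $m/16$ rounds are not good. Hence at most $m/3+m/8+1$ rounds of the first $s$ stages are unsafe.

For a good round $r$ with first segment $i$, let $f(r)$ be the round that contains segment $j(i)$. Let $i'$ be the first segment of a later good round. All $\kappa+s$ segments of round $r$ are good, so Lemma~\ref{match} gives $j(i')\ge j(i)+\kappa+s$. No round of the first $s$ stages has more than $\kappa+s$ segments. Therefore $f$ is injective.

We discard the following rounds $r$ of stage $s$.
\begin{itemize}
\item The rounds that are not good. There are at most $m/16$.
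\item The good rounds with $f(r)$ unsafe. There are at most $m/3+m/8+1$.
\item The rounds that violate Property 1. There are at most $m/16$, because $n\le2^k$ and $m_k$ divides~$m$.
\item The rounds that violate Property 2. There are fewer than $m/4$. Indeed, by (\ref{choice}) the polynomials encode $\kappa\beta_{s,k}m/4\ge\Gamma_s/(4k^2q_km_k^2)\ge2\ell+2$ bits. So some polynomial of $a$ differs from the corresponding polynomial of $b$, and these two agree at fewer than $m/4$ points.
\end{itemize}
In total at most $5m/6+1<m$ rounds are discarded. Let $r$ be a remaining round, let $i$ be its first segment, and put $j=j(i)$. We show that $j=i$.

The segments $i,\dots,i+\kappa$ are good. Since $f(r)$ is safe, so are $j,\dots,j+\kappa$. By Lemma~\ref{next}, we have $i+t\sim j+t$ for $0\le t\le\kappa$. For $t<\kappa$, the segment $i+t$ is a counter segment, and if $j+t$ is one too, then their values are equal.

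Duel segments of stage $s$ occur in runs of length $s<\kappa$, so $j+t$ is a counter segment for some $t<\kappa$. The value of a counter determines its position in the round. Hence $j$ is the first segment of round $f(r)$. It follows that all $\kappa$ counters of rounds $r$ and $f(r)$ have equal values. These values give all digits of the round number, so $f(r)=r$ and $j=i$.

Thus $r$ is safe and $i\sim i$. Repeated use of Lemma~\ref{next} gives Property 3.
\end{proof}

\begin{theorem}\label{main}
Fix a catalogue. There is a computable function $\Pi(n,\ell)$, nondecreasing in both variables, with
\[
\Pi(n,\ell)=O\bigl(k^3q_k^2m_k^4+\ell\,k^2q_km_k^2\bigr),\qquad k=\lceil\log n\rceil,
\]
and with the following property. Two agents that run Algorithm RV-linear in a graph of size $n$, with distinct labels the shorter of which has length $\ell$, meet by the time either of them completes $\Pi(n,\ell)$ edge traversals.
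\end{theorem}

\begin{proof}
Suppose that the agents have not met by time $t^*$. Take the round $r$ of Lemma~\ref{common} and consider its $k$th duel segment. The gates of the two agents in this segment overlap. Their duels use the same good probe and different words of equal length. The next gates overlap too, at a time not later than $t^*$, so both duels are over by then. This contradicts Lemma~\ref{duel}. Hence the agents meet by the time either of them completes stage $s$.

We now bound the length of a round of stage $s$, using (\ref{len1}) and (\ref{len2}). Its gates have total length at most $2\kappa\Lambda$. Each of its $\kappa$ counters has length at most $(2\kappa+2)\cdot7m\Lambda\le18\kappa m\Lambda$. The body of its $h$th duel segment has length at most
\[
8m\Lambda+48q_hm_h^2\,\kappa\beta_{s,h}\le9m\Lambda+48\kappa^2m\Lambda/h^2 .
\]
Since $s\le\kappa$, $\kappa\ge4$ and $48\sum_h h^{-2}<79$, the round has length at most $100\kappa^2m\Lambda$. So stage $s$ has length at most $100\Gamma_s$. The same computation applies to every stage.

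We have $\Gamma_h=70\kappa_h^3q_h^2m_h^4$, and thus $256\Gamma_h\le\Gamma_{h+1}\le\gamma^9\Gamma_h$ for all $h$. The first $s$ stages therefore have total length at most $101\Gamma_s$, and we set $\Pi(n,\ell)=101\Gamma_s$. This function is computable and nondecreasing. By the minimality of $s$ in (\ref{choice}), either $s=k$ or $\Gamma_s\le8\gamma^9(\ell+1)k^2q_km_k^2$. As $\kappa_k=O(k)$, the bound follows.
\end{proof}

Substituting the two catalogues of Theorem~\ref{cat} gives our main result.

\begin{corollary}\label{cor}
Deterministic asynchronous rendezvous in arbitrary unknown graphs can be achieved at cost $O(n^{10}\log^9n+\ell\,n^5\log^5n)$. It can also be achieved at cost $n^{O(1)}\ell$ with local computation time polynomial in $n$ and $\ell$.
\end{corollary}

\subsection{A lower bound}

We show that the coefficient of $\ell$ must be at least quadratic in $n$. The bound exceeds its synchronous counterpart in \cite{Pat} by a factor $\log n$, because the adversary can align moves that the agents make at different points of their routes.

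\begin{theorem}
Let $h\ge3$, $n=2h$ and $\ell\ge5$. Every deterministic asynchronous rendezvous algorithm has cost at least $\lfloor\binom h2(\ell-4)/2\rfloor$ in some graph of size $n$, for some two labels of length $\ell$. This holds even if the agents know $n$ and $\ell$.
\end{theorem}

\begin{proof}
Fix a port numbering of the clique on $h$ nodes, and a node $o$ of it. For an edge $e=\{x,y\}$, form $G_e$ from two copies of the clique, called {\em sheets}. Delete both copies of $e$, and join $x$ in each sheet to $y$ in the other, keeping the port numbers. This graph is connected. The agents start at the two copies of $o$.

An agent sees in $G_e$ exactly what it would see in the clique. Hence its route projects to a route in the clique that depends on its label, but not on $e$ or on its starting sheet. Truncate these routes to at most $t=\lfloor\binom h2(\ell-4)/2\rfloor$ traversals.

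Averaged over the $2^{\ell-1}$ labels of length $\ell$, some edge $e$ is traversed at most $(\ell-4)/2$ times. So at least $2^{\ell-2}$ labels traverse $e$ at most $\ell-4$ times. For each such label, record the sequence of directions in which $e$ is traversed. There are fewer than $2^{\ell-3}$ possible records, so two labels have the same record.

Run these two agents in $G_e$. The adversary advances each agent until it is about to change sheets, and then moves both across at once. They traverse $e$ in the same direction from different sheets, so they use disjoint edges and arrive in different sheets. In this way both truncated routes are completed without a meeting. If both agents have stopped for good, the algorithm is incorrect. Otherwise one of them has made $t$ traversals.
\end{proof}

\section{Applications: teams of asynchronous agents}

Section 4 of \cite{DPV} considers a team of unknown size, at least two, whose members start at distinct nodes and exchange information when they meet. Its Algorithm SGL lets every agent learn all labels and detect that it has done so. This solves {\tt team size}, {\tt leader election}, {\tt perfect renaming} and {\tt gossiping}.

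That algorithm uses rendezvous as a subroutine. It relies only on a computable nondecreasing bound $\Pi$ with the guarantee stated in Theorem~\ref{main}. By \cite[Theorem 4.1 and Claim 1 of its proof]{DPV}, each agent makes at most $\Pi(n,\ell)+\Pi(E(n),\ell)+n^{O(1)}$ traversals, where $E(n)=n^{O(1)}$ and $\ell$ is the length of the shortest label in the team. There are at most $n$ agents, so using Algorithm RV-linear as the subroutine gives the following.

\begin{corollary}
In the model of \cite[Section 4]{DPV}, each of the four problems above can be solved at total cost $n^{O(1)}\ell$.
\end{corollary}

\section{Conclusion}

The cost of asynchronous rendezvous in an arbitrary unknown graph grows linearly with the length of the shorter label, just as the time of synchronous rendezvous does. Together with the lower bound of \cite{Pat}, our results place the optimal cost between
\[
\Omega(n^4+n^2\ell)\qquad\text{and}\qquad O(n^{10}\log^9n+\ell\,n^5\log^5n).
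\]
We have not determined the exponent of $n$ in either term. In particular, it remains open whether asynchrony makes rendezvous more expensive by a polynomial factor in $n$.

\begin{thebibliography}{99}

\bibitem{AKLLR} R. Aleliunas, R. M. Karp, R. J. Lipton, L. Lov\'asz, C. Rackoff, Random walks, universal traversal sequences, and the complexity of maze problems, Proc. FOCS 1979, 218--223.

\bibitem{BRT} A. Borodin, W. L. Ruzzo, M. Tompa, Lower bounds on the length of universal traversal sequences, J. Comput. Syst. Sci. 45 (1992), 180--203.

\bibitem{CLP} J. Czyzowicz, A. Labourel, A. Pelc, How to meet asynchronously (almost) everywhere, ACM Trans. Algorithms 8 (2012), article 37.

\bibitem{DGKKPV} G. De Marco, L. Gargano, E. Kranakis, D. Krizanc, A. Pelc, U. Vaccaro, Asynchronous deterministic rendezvous in graphs, Theoret. Comput. Sci. 355 (2006), 315--326.

\bibitem{DFKP} A. Dessmark, P. Fraigniaud, D. Kowalski, A. Pelc, Deterministic rendezvous in graphs, Algorithmica 46 (2006), 69--96.

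\bibitem{DPV} Y. Dieudonn\'e, A. Pelc, V. Villain, How to meet asynchronously at polynomial cost, SIAM J. Comput. 44 (2015), 844--867. Statement numbers refer to arXiv:1301.7119.

\bibitem{Kos} A. Kosowski, A $\widetilde O(n^2)$ time-space trade-off for undirected $s$-$t$ connectivity, Proc. SODA 2013.

\bibitem{LP} D. A. Levin, Y. Peres, Markov Chains and Mixing Times, 2nd edition, AMS, 2017.

\bibitem{NOSY} Y. Nonaka, H. Ono, K. Sadakane, M. Yamashita, The hitting and cover times of Metropolis walks, Theoret. Comput. Sci. 411 (2010), 1889--1894.

\bibitem{Pat} D. Pattanayak, Almost optimal deterministic rendezvous in anonymous graphs, arXiv:2611.37095, 2026.

\bibitem{Pe} A. Pelc, Deterministic rendezvous algorithms, arXiv:2303.10391, 2023.

\bibitem{RS} I. S. Reed, G. Solomon, Polynomial codes over certain finite fields, J. SIAM 8 (1960), 300--304.

\bibitem{Re} O. Reingold, Undirected connectivity in log-space, J. ACM 55 (2008), article 17.

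\bibitem{TZ} A. Ta-Shma, U. Zwick, Deterministic rendezvous, treasure hunts, and strongly universal exploration sequences, ACM Trans. Algorithms 10 (2014), article 12.

\end{thebibliography}

\end{document}
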